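\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\KK{\mathbb{K}}
\newcommand\kk{\Bbbk}
\newcommand\cO{\mathcal{O}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\hg{\hat{\mathfrak{g}}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fs{\mathfrak{s}}
\newcommand\ft{\mathfrak{t}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
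\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Principal Heisenberg doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the principal realization of the basic representation of an affine Lie algebra of type ADE holds over the integers.  The Kostant lattice is a Hopf algebra, and the Heisenberg operators that preserve it form its Heisenberg double.  We deduce that the simple basic module is irreducible under the principal Heisenberg algebra in every characteristic.  We conclude by showing that the Grothendieck groups of level one cyclotomic quiver Hecke algebras are dual Hopf algebras in all of these types, and that the integral principal Heisenberg algebra acts by exact functors at every level.
\end{abstract}

\maketitle

\tableofcontents

%
\section{Introduction}
%

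The \emph{Heisenberg double} attaches to a pair of dual graded Hopf algebras $H^+$ and $H^-$ an algebra $H^+ \otimes H^-$ that acts on the \emph{Fock space} $H^+$.  Savage and Yacobi \cite{SY15}, and Rosso and Savage \cite{RS15}, proposed it as the general target of Heisenberg categorification.  In their approach the two Hopf algebras are Grothendieck groups, and so they must be defined over $\Z$.  The integral form carries essential information: over $\Q$, all nondegenerate lattice Heisenberg algebras are isomorphic (see~\cite[\S8]{RS15}).

The basic representation of an affine Lie algebra of type ADE has two standard constructions from a Heisenberg algebra.  The \emph{homogeneous} one uses the lattice Heisenberg algebra of the root lattice.  It is understood over $\Z$ \cite{Bor86,CJ01}, and it has been categorified in all three types \cite{CL11}.  The \emph{principal} one, due to Kac, Kazhdan, Lepowsky, and Wilson \cite{KKLW81}, identifies the entire representation with a single Fock space.  Integral questions about it go back to De Concini, Kac, and Kazhdan \cite{DKK89}; see \cite{HL26} for recent work in type $A$.  In that type, the Kostant lattice is the Grothendieck group of projective modules for the tower of Hecke algebras at a root of unity, and hence is a Hopf algebra \cite{Ari96,Gro99}.  This example underlies the passage between Heisenberg and Kac--Moody categorification in \cite{QSY18,BSW20}, and Hecke--Clifford superalgebras play a similar role in certain twisted types \cite{BK01,BS25}.  In types $D$ and $E$ no such tower is known.  The natural candidates, the cyclotomic quiver Hecke algebras, do not come with an external multiplication.

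In the current paper, we show that the integral Hopf algebra nevertheless exists in all three types.  Let $f_0,\dotsc,f_r$ be the negative Chevalley generators and let $v$ be a highest weight vector.  Our main result (Theorem~\ref{theo:main}) says that \emph{every vector of the Kostant lattice has the form $av$ for a unique element $a$ of the ring generated by the divided powers of the $f_i$ that commutes with $f_0 + \dotsb + f_r$}.  These elements form a Hopf algebra over $\Z$, and its Heisenberg double is exactly the ring of principal Heisenberg operators preserving the lattice.  No primes are inverted and no roots of unity are adjoined.  To the best of our knowledge this is new in types $D$ and $E$, where the Hopf algebras that arise need not be polynomial rings (Example~\ref{eg:low-degree}).

The classical proof diagonalizes a cyclic element, which requires inverting the Coxeter number $h$.  Our proof compares determinants instead.  In Section~\ref{sec:det}, we express the determinant of the relevant Hopf pairing through one integer for each degree and each prime.  In Section~\ref{sec:cyclic}, we bound these integers from above by a sequence of period $h$, and we bound the sum of that sequence over a period by computing a discriminant.  In Section~\ref{sec:nilpotent}, we bound the integers from below in degrees at most $h/2$.  Together, these estimates show that the determinant is no larger than the Shapovalov determinant computed by Brundan and Kleshchev \cite{BK02}, and this forces the theorem.

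The final two sections contain the theorem and its applications.  Over every field, the simple basic module remains simple under the principal Heisenberg algebra (Corollary~\ref{cor:modular}).  At higher level, we obtain the decomposition of Lepowsky and Wilson \cite{LW82} after inverting only the level and the determinant of the finite Cartan matrix (Corollary~\ref{cor:SvN}).  In Section~\ref{sec:KLR}, we deduce that the Grothendieck groups of level one cyclotomic quiver Hecke algebras are dual Hopf algebras, and we lift the Heisenberg relations to isomorphisms of exact functors.  This is a categorification in the weak sense.  We do not construct a tower of algebras, and we do not prove positivity of the structure constants (see Remark~\ref{rem:positivity}).

\subsection*{Notation}

Hopf algebras are nonnegatively graded, connected, and free of finite rank in each degree, and $H^*$ denotes the graded dual.  We write $\Delta(a) = \sum a_1 \otimes a_2$ and $\bar\Delta(a) = \Delta(a) - a \otimes 1 - 1 \otimes a$.  The counit and antipode are $\varepsilon$ and $S$.  For a graded ring $A$ and $m \ge 1$, we set $Q_m(A) = A_m / \sum_{0<i<m} A_i A_{m-i}$.

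%
\section{The principal Heisenberg algebra} \label{sec:setup}
%

Let $\fg$ be a split simple Lie algebra over $\Q$ of type ADE and rank $r$.  Let $h$ be its Coxeter number and $D$ the determinant of its Cartan matrix.  We normalize the invariant form $(-|-)$ so that roots have square length $2$.  Let $\fg_\Z$ be the lattice spanned by the coroots and the root vectors of a Chevalley basis.

The affine Lie algebra $\hg = \fg[t^{\pm 1}] \oplus \Q c$ has Chevalley generators $e_i,f_i,h_i$, $0 \le i \le r$, and simple roots $\alpha_i$.  We write $c = \sum_i \mu_i h_i$ and $\delta = \sum_i \mu_i \alpha_i$, so that $\mu_0 = 1$ and $\sum_i \mu_i = h$.  The \emph{principal grading} $\hg = \bigoplus_{m \in \Z} \hg_m$ is given by $\deg e_i = 1 = -\deg f_i$.  Let $x \mapsto \bar x$ be the homomorphism $\hg \to \fg$ given by $t \mapsto 1$, $c \mapsto 0$.  It induces a grading $\fg = \bigoplus_{m \in \Z/h} \fg_m$, and it maps $\hg_m$ isomorphically onto $\fg_m$ for $m \ne 0$.  Set
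\[
  F = \sum_i f_i, \qquad E = \sum_i \mu_i e_i, \qquad \text{so that } [E,F] = c.
\]

The centralizer $\ft$ of the \emph{cyclic element} $\bar F$ is a graded Cartan subalgebra of $\fg$, and $d_m := \dim \ft_m$ is the number of exponents of $\fg$ congruent to $m$ modulo $h$ (see \cite{Kos59} or \cite[Ch.~14]{Kac90}).  In particular, $\ft_0 = 0$.  For $m \ne 0$, let $\fs_m \subseteq \hg_m$ be the preimage of $\ft_m$.  The \emph{principal Heisenberg subalgebra} is $\fs = \fs_{<0} \oplus \Q c \oplus \fs_{>0}$.  Its bracket is central, and pairing with the grading derivation gives
\begin{equation} \label{eq:bracket}
  [x,y] = \delta_{m,-n} \tfrac{m}{h} (\bar x | \bar y)\, c, \qquad x \in \fs_m,\ y \in \fs_n.
\end{equation}

Let $V$ be the simple $\hg$-module of highest weight $\Lambda_0$, with highest weight vector $v$.  We grade $V$ and $U(\fs_{<0})$ by the negative of the principal degree.  By \cite{KKLW81} (see also \cite[\S\S14.5--14.6]{Kac90}), the map $U(\fs_{<0}) \to V$, $a \mapsto av$, is bijective.  So $V$ has Hilbert series
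\[
  P(z) = \prod_{m \ge 1} (1-z^m)^{-d_m}.
\]

Let $U^<_\Z$ and $U^>_\Z$ be the subrings of $U(\hg)$ generated by the divided powers of the $f_i$ and of the $e_i$, respectively.  The \emph{Kostant lattice} is $V_\Z = U^<_\Z v$.  Let $\dagger$ be the anti-involution exchanging $e_i$ and $f_i$.  The \emph{Shapovalov form} on $V$ is defined by $(v,v) = 1$ and $(uw,w') = (w,u^\dagger w')$, and it is integral on $V_\Z$.

The weights of $V$ are the $\lambda - d\delta$, where $\lambda$ lies in the Weyl group orbit of $\Lambda_0$ and $d \ge 0$.  The multiplicity of $\lambda - d\delta$ is the coefficient of $q^d$ in $\prod_j (1-q^j)^{-r}$.  By \cite[Main Theorem]{BK02}, the determinant of the Shapovalov form on this weight space of $V_\Z$ is $D^{a(d)}$, where
\[
  \sum_{d \ge 0} a(d) q^d = \prod_{j \ge 1} (1-q^j)^{-r} \sum_{j \ge 1} \frac{q^j}{1-q^j}.
\]
Summing over $\lambda$, we see that the determinant in degree $n$ is $D^{s_n}$, where
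\begin{equation} \label{eq:Shapovalov}
  \sum_{n \ge 0} s_n z^n = P(z) \sum_{m \ge 1,\ h \mid m} \frac{z^m}{1-z^m}.
\end{equation}

For $m \ne 0$, set $L_m = \hg_m \cap \fg_\Z[t^{\pm 1}]$.

\begin{lem} \label{lem:primitives}
  Suppose $m<0$.  Then $\hg_m \cap U^<_\Z = L_m$, and the primitive elements of degree $m$ in $U^<_\Z \otimes \F_p$ form the space $L_m \otimes \F_p$.  If $u \in U(\hg_{<0})$ has degree $m$ and $\bar\Delta(u) \in U^<_\Z \otimes U^<_\Z$, then $u \in \hg_m + U^<_\Z$.  The same holds for $m>0$ and $U^>_\Z$.
\end{lem}

\begin{proof}
  We use Garland's integral basis theorem (\cite[Th.~5.8]{Gar78}; see also \cite{Mit85}).  It says that the coalgebra $U^<_\Z$ is the tensor product of one divided power coalgebra for each negative real root and $r$ copies of the coalgebra of symmetric functions, whose power sums are the $\bar h_i t^{-k}$, $1 \le i \le r$, $k \ge 1$.  This gives the first statement.  It also shows that $A = (U^<_\Z)^*$ is a polynomial ring, so that $Q_{|m|}(A)$ is free.  For an abelian group $M$, the kernel of $\bar\Delta \otimes M$ in degree $m$ is $\operatorname{Hom}(Q_{|m|}(A),M)$.  The other statements follow by applying this exact functor to $\Z \to \F_p$ and to $\Q \to \Q/\Z$.
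\end{proof}

\begin{defin}[Principal Hopf algebras]
  We define
  \[
    H^+ = U(\fs_{<0}) \cap U^<_\Z, \qquad H^- = U(\fs_{>0}) \cap U^>_\Z,
  \]
  and we set $\langle x,a \rangle = (x^\dagger v, av)$ for $x \in U(\fs_{>0})$ and $a \in U(\fs_{<0})$.
\end{defin}

As in \cite{RS15}, the elements of $H^+$ are the creation operators.  Since $H^+$ and $H^-$ are direct summands of the abelian groups $U^<_\Z$ and $U^>_\Z$, they are Hopf subalgebras.  They are commutative and cocommutative.  The form $\langle -,- \rangle$ is the Hopf pairing determined by $[x,a] = \langle x,a \rangle c$ for $x \in \fs_{>0}$, $a \in \fs_{<0}$.  It is nondegenerate, and it is integral on $H^- \times H^+$.

For $\ell \ge 1$, let $[\ell]$ be the $\ell$-th convolution power of the identity of $H^+$, and set $\langle x,a \rangle_\ell = \langle x,[\ell]a \rangle$.  In $U(\fs)/(c-\ell)$ we have the usual normal ordering relation
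\begin{equation} \label{eq:double}
  xa = \sum \langle x_1,a_2 \rangle_\ell \, a_1 x_2 .
\end{equation}
Thus $\fh_\ell := H^+ \otimes H^-$ is a subring of $U(\fs)/(c-\ell)$.  It is the Heisenberg double of \cite[\S3]{RS15}, with trivial twisting, for the nondegenerate pairing $\langle -,- \rangle_\ell$.

\begin{lem} \label{lem:centralizer}
  The ring $H^+$ is the centralizer of $F$ in $U^<_\Z$.
\end{lem}

\begin{proof}
  Write $\hg_{<0} = \fs_{<0} \oplus \fm$, where $\fm$ is spanned by the homogeneous $x$ with $\bar x \in \ft^\perp$.  Then $\ad F$ kills $\fs_{<0}$ and maps $\fm$ injectively to itself.  It is also injective on $\fm^{\otimes k}$ for $k \ge 1$, as one sees from the terms whose first factor has the most negative degree.  The result follows, since symmetrization identifies $U(\hg_{<0})$ with $\Sym(\fs_{<0}) \otimes \Sym(\fm)$ compatibly with $\ad F$.
\end{proof}

%
\section{Determinants of Hopf pairings} \label{sec:det}
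%

Throughout Sections~\ref{sec:det}--\ref{sec:nilpotent}, we fix a prime $p$ and let $\nu$ be the valuation with $\nu(p) = 1$.  For two full lattices $M,M'$ in one vector space, $\nu[M:M']$ is the valuation of the determinant of a linear map carrying $M$ onto $M'$.

\begin{lem} \label{lem:index}
  Let $A$ be a commutative Hopf algebra over $\Z$ with Hilbert series $P(z)$.  Let $u = (u_j)$ be a family of homogeneous elements of $A$ that freely generate the commutative algebra $A \otimes \Q$, and let $i_m$ be the index in $Q_m(A)$ of the span of the $u_j$ of degree $m$.
  \begin{enumerate}
    \item \label{item:index} We have
      \[
        \sum_{n \ge 0} \nu[A_n : \Z[u]_n] \, z^n = P(z) \sum_{m \ge 1} \nu(i_m) \frac{z^m}{1-z^m}.
      \]
    \item \label{item:torsion} If $Q_m(A)$ has $p$-torsion, then $p \mid m$ and there is a nonzero $y \in A \otimes \F_p$ of degree $m/p$ with $y^p = 0$.
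  \end{enumerate}
\end{lem}

\begin{proof}
  We may work over $R = \Z_{(p)}$.  By Borel's theorem \cite[Th.~7.11]{MM65}, the algebra $A \otimes \F_p$ is the quotient of a polynomial ring on homogeneous variables $X = (X_i)$ by powers $X_i^{p^{k_i}}$, $k_i \ge 1$, of some of the variables.  Lift this to a surjection $R[X] \to A$.  Since $A$ is free, these powers lift to homogeneous elements $Y_i$ of the kernel.  Choose a graded linear section $\sigma \colon A \to R[X]$.  The resulting map $A \otimes R[Y] \to R[X]$ is bijective, because it is so modulo $p$.  In particular, the Hilbert series of $R[X]$ and $R[Y]$ satisfy $P_X = P P_Y$.

  It follows that $d_m$ is the number of $X_i$ of degree $m$ minus the number of $Y_i$ of degree $m$.  The former number is $\dim Q_m(A) \otimes \F_p$, while $Q_m(A)$ has rank $d_m$.  So torsion can occur only in the degree of some $Y_i$, which proves~\eqref{item:torsion}.

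  Now consider the homomorphism of polynomial rings $\varphi \colon R[u] \otimes R[Y] \to R[X]$ with $u_j \mapsto \sigma(u_j)$ and $Y_i \mapsto Y_i$.  We compute $\sum_n \nu(\det \varphi_n) z^n$ in two ways.  First, $\varphi$ is a map of free $R[Y]$-modules that reduces modulo $(Y)$ to the inclusion $R[u] \subseteq A$.  Filtering by powers of $(Y)$, we obtain $P_Y(z)$ times the left side of~\eqref{item:index}.

  Second, filter by powers of the augmentation ideals.  The associated graded map is the symmetric algebra of the linear part of $\varphi$.  In degree $m$, the cokernel of this linear part is $Q_m(A)$ modulo the $u_j$, so its determinant has valuation $\nu(i_m)$.  We may put the linear part in diagonal form.  The sum of the exponents of a given variable of degree $m$, over all monomials of degree $n$, is the coefficient of $z^n$ in $P_X(z) z^m/(1-z^m)$.  We therefore obtain $P_X(z) \sum_m \nu(i_m) z^m/(1-z^m)$.  Dividing by $P_Y(z)$ gives~\eqref{item:index}.
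\end{proof}

Let $G_n$ be the absolute value of the determinant of the pairing $H^-_n \times H^+_n \to \Z$.  Define integers $g_m$ by
\begin{equation} \label{eq:g-def}
  \sum_{n \ge 0} \nu(G_n) z^n = P(z) \sum_{m \ge 1} g_m \frac{z^m}{1-z^m}.
\end{equation}

\begin{cor} \label{cor:lower}
  If $Q_m(H^+)$ has no $p$-torsion, then $g_m \ge 0$.
\end{cor}

\begin{proof}
  The pairing embeds the ring $H^+$ in $(H^-)^*$, with index $G_n$ in degree $n$.  Choose $u_j \in H^+$ lifting bases of all the groups $Q_k(H^+)$ modulo torsion, and apply Lemma~\ref{lem:index}\eqref{item:index} to both rings.  This gives $g_m = \nu(i_m') - \nu(i_m)$, where $i_m'$ is a positive integer and $i_m$ is the order of the torsion subgroup of $Q_m(H^+)$.
\end{proof}

To give a second formula for $g_m$, we need three more quantities.  For $m \ge 1$, let $\tau_m$ and $\tau_{-m}$ be the orders of the torsion subgroups of $Q_m((H^-)^*)$ and $Q_m((H^+)^*)$, respectively.  For $m \in \Z/h$, let $\kappa_m$ be the absolute value of the determinant of $(-|-)$ on $(\ft_m \cap \fg_\Z) \times (\ft_{-m} \cap \fg_\Z)$.  Finally, the lists of exponents show that $d_m = \sum_{n \mid m} \chi_n$, where the nonzero $\chi_n$ are as follows.
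\[
  \begin{array}{c|c|c|c|c}
    \text{type} & h & D & n \text{ with } \chi_n = 1 & n \text{ with } \chi_n = -1 \\ \hline
    A_r & r+1 & r+1 & 1 & h \\
    D_r & 2r-2 & 4 & 1,\ r-1 & 2,\ h \\
    E_6 & 12 & 3 & 1,4,6 & 2,3,12 \\
    E_7 & 18 & 2 & 1,6,9 & 2,3,18 \\
    E_8 & 30 & 1 & 1,6,10,15 & 2,3,5,30
  \end{array}
\]
For $m \in \Z/h$, set $\rho_m = \prod_{n \mid \gcd(m,h)} (h/n)^{\chi_n}$.  We have $\rho_m = \rho_{-m}$, and the table gives $\rho_0 = D$.

\begin{prop} \label{prop:g-formula}
  For all $m \ge 1$, we have $g_m = \nu(\tau_m \tau_{-m} \kappa_m / \rho_m)$.
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:primitives}, the lattice $T^+$ of primitive elements of $H^+$ is $\bigoplus_{m<0} \fs_m \cap L_m$, and similarly for $T^- \subseteq H^-$.  Choose elements $u_j \in (H^\pm)^*$ lifting bases of the indecomposables modulo torsion.  They restrict to a basis of $(T^\pm)^*$.  Over $\Q$, each $u_j$ differs from a primitive element by a decomposable one.  Replacing the $u_j$ by these primitive elements is a unipotent substitution, and the ring they then generate is the lattice dual to the divided power algebra $\Gamma^\pm$ on $T^\pm$.  So Lemma~\ref{lem:index}\eqref{item:index} gives
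  \[
    \sum_n \nu[\Gamma^\pm_n : H^\pm_n] \, z^n = P(z) \sum_{m,k \ge 1} \nu(\tau_{\mp m}) z^{mk}.
  \]

  Choose homogeneous bases of $T^-$ and $T^+$ in which the pairing is diagonal.  By~\eqref{eq:bracket}, the product of the diagonal entries in degree $m$ is $\pm (m/h)^{d_m} \kappa_m$.  If $\langle x,a \rangle = \gamma$ is one such entry, then $\langle x^k/k!, a^k/k! \rangle = \gamma^k/k!$.  So this entry contributes $P(z) \sum_{k \ge 1} \nu(\gamma/k) z^{mk}$ to the generating function for the valuations of the determinants on $\Gamma^-_n \times \Gamma^+_n$.  Altogether,
  \[
    \sum_{m,k \ge 1} g_m z^{mk} = \sum_{m,k \ge 1} \Big( \nu\big(\tau_m \tau_{-m} \kappa_m h^{-d_m}\big) + d_m \nu(m/k) \Big) z^{mk}.
  \]
  By the symmetry between $j$ and $k$,
  \[
    \sum_{m,k} d_m \nu(m/k) z^{mk} = \sum_n \chi_n \sum_{j,k} \nu(nj/k) z^{njk} = \sum_n \chi_n \nu(n) \sum_{j,k} z^{njk}.
  \]
  The result follows, since $\rho_m = h^{d_m} \prod_{n \mid m} n^{-\chi_n}$.
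\end{proof}

%
\section{The cyclic element} \label{sec:cyclic}
%

We now bound the $g_m$ from above.  For $x \in \ft$, let $\disc(x)$ be the determinant of $\ad x$ on $\ft^\perp$.  This is the restriction of an invariant polynomial on $\fg$ of degree $rh$.  The operator on $\fg_0$ in the next proof is the mass matrix of affine Toda theory (see~\cite{Fre91}).

\begin{lem} \label{lem:disc}
  We have $|\disc(\bar F)| = \prod_{m \in \Z/h} \rho_m$.
\end{lem}

\begin{proof}
  Set $N = \prod_i \mu_i$ and $N' = \prod_i \mu_i^{\mu_i}$.  Over $\overline{\Q}$, the Chevalley involution followed by a torus element carries $\bar E$ to $\lambda \bar F$, where $\lambda^h = \pm N'$.  Thus $|\disc(\bar E)| = (N')^r |\disc(\bar F)|$.

  The operator $\ad \bar E \ad \bar F$ preserves each of the $h$ graded pieces of $\ft^\perp$.  It commutes with $\ad \bar F$, which permutes these pieces cyclically by isomorphisms.  On the piece $\fg_0$, it is the map $x \mapsto \sum_i \mu_i \alpha_i(x) \bar h_i$.  The Cartan matrix with vertex $j$ deleted has determinant $\mu_j^2 D$.  So, by the Cauchy--Binet formula, this map has determinant $\sum_j (N/\mu_j) \mu_j^2 D = hDN$.  Hence $\disc(\bar E) \disc(\bar F) = (hDN)^h$, and
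  \[
    \disc(\bar F)^2 = (hDN)^h / (N')^r.
  \]
  This gives the last column below.
  \[
    \begin{array}{c|c|c|c}
      \text{type} & N & N' & |\disc(\bar F)| \\ \hline
      A_r & 1 & 1 & h^h \\
      D_r & 2^{r-3} & 4^{r-3} & 2^{r+1} h^{r-1} \\
      E_6 & 2^3 \, 3 & 2^6 \, 3^3 & 2^{12} \, 3^9 \\
      E_7 & 2^5 \, 3^2 & 2^{14} \, 3^6 & 2^{14} \, 3^{15} \\
      E_8 & 2^7 \, 3^3 \, 5 & 2^{26} \, 3^{12} \, 5^5 & 2^{16} \, 3^{12} \, 5^{10}
    \end{array}
  \]
  In each row, the last entry equals $\prod_{n \mid h} (h/n)^{\chi_n h/n} = \prod_m \rho_m$.
\end{proof}

Next we study the centralizer of $\bar F$ inside a Borel subalgebra.  For regular nilpotent elements, centralizers in a Borel subgroup are used over $\Z$ by Yun and Zhu \cite{YZ11}.

Let $\KK$ be a finite extension of $\Q_p$ that splits $\ft$, and let $\cO$ be its ring of integers.  Extend $\nu$ to $\KK$, and normalize lengths of $\cO$-modules so that $\cO/p$ has length one.  Choose a Borel subalgebra $\fb = \ft_\KK \oplus \fn$ of $\fg_\KK$.  Write $\fg_\cO = \fg_\Z \otimes \cO$, and let $\fb_\cO$, $\fn_\cO$, $\ft_\cO$ be the intersections of $\fb$, $\fn$, $\ft_\KK$ with $\fg_\cO$.

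By the Iwasawa decomposition, an $\cO$-point of the Chevalley group carries $\fb$ to the standard Borel subalgebra.  This has two consequences.  First, the form $(-|-)$ on $\fb_\cO/\fn_\cO$ has determinant $D$, up to a unit.  Second, for $x \in \fg_\KK$,
\begin{equation} \label{eq:normalizer}
  [x,\fn_\cO] \subseteq \fn + \fg_\cO \implies x \in \fb + \fg_\cO .
\end{equation}
Indeed, suppose $\fb$ is standard and $\beta$ is a positive root.  If $x_\beta$ is the coefficient of $e_{-\beta}$ in $x$, then the Cartan component of $[x,e_\beta]$ is $\pm x_\beta \beta^\vee$.  Since $\beta^\vee$ belongs to a basis of the coroot lattice, we have $x_\beta \in \cO$.

For $m \in \Z/h$, define
\[
  W_m = \{ x \in \fg_m \mid [\bar F,x] \in \fg_\Z,\ x \in \fb + \fg_\cO \}.
\]
This group contains $\ft_m + (\fg_m \cap \fg_\Z)$ with finite index.  Let $\eta_m$ be the valuation of that index.

\begin{lem} \label{lem:tau}
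  We have $\eta_0 = \nu(D)$, and $\nu(\tau_m) \le \eta_m$ for all nonzero $m \in \Z$.
\end{lem}

\begin{proof}
  For $x \in \fg_0$, the condition $[\bar F,x] \in \fg_\Z$ says that $x$ lies in the coweight lattice.  Such an $x$ preserves $\fg_\Z$, so it lies in $W_0$ by~\eqref{eq:normalizer}.  Thus $\eta_0 = \nu(D)$.

  Suppose $m<0$; the other case is identical.  Let $C$ be the group of all $u \in H^+_{|m|} \otimes \Q$ with $\bar\Delta(u) \in H^+ \otimes H^+$.  Then $C/H^+_{|m|} = \operatorname{Hom}(Q_{|m|}((H^+)^*),\Q/\Z)$, and the homomorphisms that kill the torsion are those coming from $\fs_m$.  So $\tau_m$ is the order of $C/(\fs_m + H^+_{|m|})$.

  By Lemma~\ref{lem:primitives}, each $u \in C$ can be written as $u = x + u'$ with $x \in \hg_m$ and $u' \in U^<_\Z$, and $x$ is unique modulo $L_m$.  By the definition of $H^+$, the resulting map
  \[
    C/(\fs_m + H^+_{|m|}) \to \hg_m/(\fs_m + L_m)
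  \]
  is injective.  It remains to show that $\bar x \in W_m$.  Let $U(\hg)$ act on $\fg_\KK$ through the adjoint representation.  Then $u$ kills $\bar F$ and preserves $\fn$, since $\ft$ does, while $u'$ preserves $\fg_\Z$.  Hence $[\bar x,\bar F] \in \fg_\Z$ and $[\bar x,\fn_\cO] \subseteq \fn + \fg_\cO$.  Now apply~\eqref{eq:normalizer}.
\end{proof}

\begin{lem} \label{lem:sum}
  We have $\sum_{m \in \Z/h} \big( 2\eta_m + \nu(\kappa_m) \big) \le \nu(D \disc(\bar F))$.
\end{lem}

\begin{proof}
  Let $M = \{ b \in \fb \mid [\bar F,b] \in \fn_\cO \}$.  Then $\ft_\KK + \fn_\cO \subseteq \ft_\KK + \fb_\cO \subseteq M$.  The length of $M/(\ft_\KK + \fn_\cO)$ is $\nu(\det (\ad \bar F)|_\fn) = \frac12 \nu(\disc(\bar F))$.  Moreover,
  \[
    (\ft_\KK + \fb_\cO)/(\ft_\KK + \fn_\cO) \cong \fb_\cO/(\ft_\cO + \fn_\cO).
  \]
  The inclusion $\ft_\cO \to \fb_\cO/\fn_\cO$ preserves the form, whose determinants on these two lattices are $\kappa := \prod_m \kappa_m$ and $D$, up to units.  So the displayed module has length $\frac12 \nu(\kappa/D)$, and $M/(\ft_\KK + \fb_\cO)$ has length $\frac12 \nu(D \disc(\bar F)/\kappa)$.

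  If $x \in W_m$ is congruent to $b \in \fb$ modulo $\fg_\cO$, then $[\bar F,b] \in \fn \cap \fg_\cO$, and so $b \in M$.  Thus the $\cO$-span of all the $W_m$ in $\fg_\KK/(\ft_\KK + \fg_\cO)$ lies in the image of $M/(\ft_\KK + \fb_\cO)$.  Since $\ft$ and $\fg_\Z$ are graded and $\cO$ is flat over $\Z$, this span has length $\sum_m \eta_m$.
\end{proof}

For $m \in \Z/h$, define $\bar g_m = \eta_m + \eta_{-m} + \nu(\kappa_m/\rho_m)$.  Note that $\bar g_m = \bar g_{-m}$.

\begin{prop} \label{prop:upper}
  We have $g_m \le \bar g_m$ for all $m \ge 1$.  Furthermore, $\bar g_0 = \nu(D)$ and $\sum_{0 \ne m \in \Z/h} \bar g_m \le 0$.
\end{prop}

\begin{proof}
  The first claim follows from Proposition~\ref{prop:g-formula} and Lemma~\ref{lem:tau}.  The second holds because $\eta_0 = \nu(D)$, $\kappa_0 = 1$, and $\rho_0 = D$.  By Lemmas~\ref{lem:disc} and~\ref{lem:sum}, the sum of all the $\bar g_m$ is at most $\nu(D)$, which gives the third.
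\end{proof}

%
\section{Nilpotent elements of low degree} \label{sec:nilpotent}
%

In this section we supply the lower bounds at the primes dividing $h$.

\begin{prop} \label{prop:nilpotent}
  Suppose $p \mid h$.  If $y \in H^+ \otimes \F_p$ is nonzero of degree $m \ge 1$, and $pm \le h/2$, then $y^p \ne 0$.
\end{prop}

\begin{proof}
  Take a counterexample of minimal degree.  The $p$-th power map is a Hopf endomorphism of $H^+ \otimes \F_p$ that is injective in lower degrees, so $y$ is primitive.  Since $H^+ \otimes \F_p$ embeds in $U^<_\Z \otimes \F_p$, Lemma~\ref{lem:primitives} gives $y = \sum_\beta y_\beta f_\beta$.  Here $\beta$ runs over the positive affine roots of height $m$, and $f_\beta$ is a Chevalley root vector of weight $-\beta$.  All roots of height at most $h/2$ are real, and $[f_\beta,f_{\beta'}] = \pm f_{\beta+\beta'}$ whenever $\beta$, $\beta'$, and $\beta+\beta'$ are such roots.  We have $[F,y] = 0$.

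  By a \emph{path} we mean a full subdiagram of finite type $A$ of the affine Dynkin diagram.  A path with $k$ vertices gives an action of $U^<_\Z$ on $\F_p^{k+1}$: the $f_i$ on the path act as in the natural representation, and the others act as zero.  Then $F$ acts as a single Jordan block $J$.  In particular, $F^k \ne 0$ modulo $p$.

  \smallskip

  \emph{Types $A$ and $D$.}  It suffices to find a root $\beta$ with $y_\beta \ne 0$ that is supported on a path with at least $h/2$ vertices.  Indeed, $y$ then acts as a nonzero matrix of degree $m$ that commutes with $J$.  This is a multiple of $J^m$, and $J^{pm} \ne 0$.  In type $A$, every root of height $m$ is supported on a path with $h-1$ vertices.

  In type $D_r$, label the diagram so that $2,\dotsc,r-2$ is a chain, with $0,1$ attached to $2$ and $r-1,r$ attached to $r-2$.  The four paths from $\{0,1\}$ to $\{r-1,r\}$ have $h/2$ vertices.  Suppose that no root occurring in $y$ is supported on one of them.  Then the support of each such root contains $\{0,1\}$ or $\{r-1,r\}$, and by symmetry we may assume that the first case occurs.  In that case the support is $\{0,1,\dotsc,i\}$ with $i+1 \le m \le r-2$.  Choose such a $\beta$ with $i$ maximal.  Then $\beta + \alpha_{i+1}$ is a root, and its coefficient in $[F,y]$ is $\pm y_\beta$, since any other contribution would contradict maximality.  This contradicts $[F,y] = 0$.

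  \smallskip

  \emph{Type $E$.}  We first show that $F^{h/2} \ne 0$ modulo $p$.  Since $F$ is primitive, the least $n$ with $F^n = 0$, if there is one, is a power of $p$.  So it suffices to treat the largest power of $p$ not exceeding $h/2$.  These powers are $4,3$ for $E_6$; $8,9$ for $E_7$; and $8,9,5$ for $E_8$.  The three affine diagrams contain paths with $5$, $7$, and $8$ vertices.  It therefore suffices to show that $F^9 \ne 0$ for $E_7$ with $p = 2,3$, and for $E_8$ with $p = 3$.

  In degrees less than $h$, all weights of $V$ are conjugate to $\Lambda_0$.  If $\lambda$ and $\lambda - \alpha_i$ are two of them, then $\lambda(h_i) = 1$, and $f_i$ is an isomorphism between the corresponding rank one weight spaces of $V_\Z$.  Label affine $E_7$ as a chain $0,\dotsc,6$ with $7$ attached to $3$.  To reach the weight $\Lambda_0 - (\alpha_0 + \alpha_1 + \alpha_2 + 2\alpha_3 + 2\alpha_4 + \alpha_5 + \alpha_7)$, one must apply the $f_i$ in the order $0123$ followed by one of
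  \[
    45734, \quad 47534, \quad 47354, \quad 74534, \quad 74354.
  \]
  These five monomials differ by commutations, so this component of $F^9 v$ is $5$ times a generator.  Label affine $E_8$ as a chain $0,\dotsc,7$ with $8$ attached to $5$.  The two orders $012345685$ and $012345865$ similarly give a component of $F^9 v$ that is twice a generator.  This proves that $F^{h/2} \ne 0$.

  The second smallest exponents of $E_6$, $E_7$, $E_8$ are $4$, $5$, $7$, and $H^+$ has rank one in each lower degree.  Since $m \le h/4$, either $y$ is a multiple of $F^m$, and we are done, or the type is $E_8$ with $p = 2$ and $m = 7$.  In that case there are nine roots of height $7$.  Their coefficients on $\alpha_0,\dotsc,\alpha_8$ are
  \begin{align*}
    \beta_1 &= 111111100, & \beta_2 &= 011111110, & \beta_3 &= 111111001, \\
    \beta_4 &= 011111101, & \beta_5 &= 001111111, & \beta_6 &= 001112101, \\
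    \beta_7 &= 000122101, & \beta_8 &= 000112111, & \beta_9 &= 000012211.
  \end{align*}
  Write $y_j = y_{\beta_j}$.  The eight roots of height $8$ turn $[F,y] = 0$ into
  \[
    y_1 = y_2, \qquad y_4 = y_6 = y_7 = y_8 = y_9, \qquad y_1 + y_3 + y_4 = y_2 + y_4 + y_5 = y_5 + y_6 + y_8 = 0.
  \]
  So $y_3 = y_5 = 0$, and the other $y_j$ equal $1$.  Now $\beta_1 + \beta_8$ is a root, and $\beta_1$ is the only root occurring in $y$ that involves $\alpha_0$.  Hence the component of $y^2$ of weight $-\beta_1 - \beta_8$ is $[f_{\beta_1},f_{\beta_8}] \ne 0$.
\end{proof}

\begin{cor} \label{cor:bound}
  We have $g_m \le \nu(D)$ if $h \mid m$, and $g_m \le 0$ otherwise.
\end{cor}

\begin{proof}
  If $p \nmid h$, every class in $\Z/h$ has a positive representative $m$ prime to $p$.  If $p \mid h$, every nonzero class is $\pm m$ for some $1 \le m \le h/2$.  In both cases $Q_m(H^+)$ has no $p$-torsion, by Lemma~\ref{lem:index}\eqref{item:torsion} and Proposition~\ref{prop:nilpotent}.  Corollary~\ref{cor:lower} then gives $\bar g_{\pm m} \ge g_m \ge 0$.  By Proposition~\ref{prop:upper}, the $\bar g_m$ for nonzero classes have sum at most zero, so they all vanish.  The result follows from the same proposition.
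\end{proof}

%
\section{Fock space} \label{sec:Fock}
%

Let $\hat H^- \subseteq U(\fs_{>0})$ be the lattice dual to $H^+$.  It is a Hopf algebra containing $H^-$, and $(H^+,\hat H^-)$ is a dual pair in the sense of \cite{RS15}.  We can now prove our main result.

\begin{theo} \label{theo:main}
  Let $\hg$ be an untwisted affine Lie algebra of type ADE.
  \begin{enumerate}
    \item \label{item:iso} The maps $H^+ \to V_\Z$, $a \mapsto av$, and $H^- \to V_\Z$, $x \mapsto x^\dagger v$, are bijective.  In particular, $V_\Z$ is free of rank one over the centralizer of $F$ in $U^<_\Z$, and so is a Hopf algebra over $\Z$.
    \item \label{item:det} The pairing $H^-_n \times H^+_n \to \Z$ has determinant $\pm D^{s_n}$.  In particular, $H^- = \hat H^-$ in type $E_8$.
    \item \label{item:stabilizer} The subring of $U(\fs)/(c-1)$ consisting of the elements that preserve $V_\Z$ is the Heisenberg double $\fh(H^+,\hat H^-) = H^+ \otimes \hat H^-$, and $V_\Z$ is its Fock space.
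  \end{enumerate}
\end{theo}

\begin{proof}
  Both maps in~\eqref{item:iso} are bijective over $\Q$, since the pairing is nondegenerate.  As $\langle x,a \rangle = (x^\dagger v,av)$, we have
  \[
    G_n = [V_{\Z,n} : H^+_n v] \cdot [V_{\Z,n} : (H^-_n)^\dagger v] \cdot D^{s_n}.
  \]
  On the other hand, $P(z)$ has nonnegative coefficients.  So \eqref{eq:Shapovalov}, \eqref{eq:g-def}, and Corollary~\ref{cor:bound} give $\nu(G_n) \le s_n \nu(D)$ at every prime.  Both indices are therefore one, which proves \eqref{item:iso} and \eqref{item:det}.

  By~\eqref{eq:double}, we have $xav = \sum \langle x,a_2 \rangle a_1 v$.  Thus $H^+ \otimes \hat H^-$ preserves $V_\Z = H^+ v$ and acts on it as on Fock space.  Conversely, let $(a_b)$ be a homogeneous basis of $H^+$, with dual basis $(x_b)$ of $\hat H^-$.  Suppose a finite sum $\sum_b u_b x_b$, with $u_b \in U(\fs_{<0})$, preserves $V_\Z$.  Applying it to $a_b v$ shows, by induction on the degree of $a_b$, that $u_b v \in V_\Z$.  Hence $u_b \in H^+$ for all $b$.
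\end{proof}

\begin{eg} \label{eg:low-degree}
  In type $D_4$, the vector $F^4 v$ is twice the sum of three extremal vectors.  So $F^4/2 \in H^+$.  Thus $F$ is nonzero and nilpotent modulo $2$, and $H^+$ is not a polynomial ring.

  In type $E_8$, we have $H^+_n = \Z F^n$ and $H^-_n = \Z E^n/n!$ for $n \le 6$.  In degree $7$, with the labels of Section~\ref{sec:nilpotent}, let $a \in H^+$ be the lift of $f_6 f_5 \dotsm f_0 v$.  Since $\mu_6 = 4$, its coproduct is given by
  \[
    \bar\Delta(a) = \frac{4}{7} \sum_{k=1}^6 \binom{7}{k} F^k \otimes F^{7-k}.
  \]
\end{eg}

For a field $\kk$, the simple module $L_\kk(\Lambda_0)$ over the hyperalgebra of $\hg$ is the quotient of $V_\Z \otimes \kk$ by the radical of the Shapovalov form.  The next result extends the irreducibility theorem of \cite{KKLW81} to every characteristic.

\begin{cor} \label{cor:modular}
  For every field $\kk$, the module $L_\kk(\Lambda_0)$ is simple over $\fh_1 \otimes \kk$.
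\end{cor}

\begin{proof}
  Let $w$ be a nonzero vector, with top degree component $w_n$.  By Theorem~\ref{theo:main}\eqref{item:iso}, there is an $x \in H^-_n$ with $(x^\dagger v,w_n) \ne 0$.  Then $xw$ is a nonzero multiple of $v$, which generates the module under $H^+ \otimes \kk$.
\end{proof}

We also obtain a Stone--von Neumann theorem at every level.  It applies, in particular, to the Weyl modules of level $\ell$ and to their subquotients.  Once the pairing is known to be perfect, the proof is the standard projector argument.

\begin{cor} \label{cor:SvN}
  Let $\ell \ge 1$ and let $\kk$ be a commutative ring in which $\ell D$ is invertible.  Let $M$ be an $(\fh_\ell \otimes \kk)$-module in which each vector is killed by $H^-_n$ for $n \gg 0$, and let $\Omega$ be the set of vectors killed by $H^-_n$ for all $n>0$.  Then the action map $H^+ \otimes \Omega \to M$ is bijective.
\end{cor}

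\begin{proof}
  The eigenvalues of $[\ell]$ are powers of $\ell$.  So $\langle -,- \rangle_\ell$ is perfect over $\Z[1/\ell D]$, by Theorem~\ref{theo:main}\eqref{item:det}.  Choose dual homogeneous bases $(a_b)$ and $(x_b)$ over this ring.  Infinite sums $\sum_b u_b x_b$ with $u_b \in H^+[1/\ell D]$ act on $M$ and on Fock space.  By induction on degree, such a sum is determined by its action on Fock space.  The sum $\pi = \sum_b S(a_b) x_b$ acts there as $a \mapsto \varepsilon(a)$.  Hence, after normal ordering,
  \[
    x\pi = \varepsilon(x)\pi, \qquad \pi a = \varepsilon(a)\pi, \qquad \sum_b a_b \pi x_b = 1
  \]
  for all $x \in H^-$ and $a \in H^+$.  It follows that $w \mapsto \sum_b a_b \otimes \pi x_b w$ is inverse to the action map.
\end{proof}

%
\section{Quiver Hecke algebras} \label{sec:KLR}
%

Fix a field and an orientation of the affine Dynkin diagram.  Let $R(n)$ be the quiver Hecke algebra on $n$ strands \cite{KL09,Rou08}, and let $R^\Lambda(n)$ be its cyclotomic quotient for a dominant weight $\Lambda$.  We recall the facts that we need.

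Call two finitely generated graded projective modules \emph{equivalent} if they have the same indecomposable summands, with multiplicity, up to grading shift.  Under the induction product $\circ$, the equivalence classes of such modules over the $R(n)$ have Grothendieck ring $U^<_\Z$, and $[R(n)] = F^n$ \cite{KL09,KL11}.

The categories of finite-dimensional ungraded $R^\Lambda(n)$-modules carry an action of the Kac--Moody $2$-category by exact functors.  The group $\bigoplus_n K_0(R^\Lambda(n))$ is the Kostant lattice of highest weight $\Lambda$, and the cyclotomic quotient of a projective module $P$ has class $[P]v_\Lambda$ \cite{KK12,Web17}.  The pairing of $K_0$ with the Grothendieck group $G_0$ of all finite-dimensional modules is perfect.

Finally, the idempotent completion of the $2$-category has Krull--Schmidt morphism categories, and its Grothendieck ring receives a homomorphism from the integral modified quantum group \cite{KL10}.  Each projective module $P$ gives a $1$-morphism at each weight, and so an exact functor $\bF_a$, where $a = [P]$.  We denote its adjoint by $\bE_{a^\dagger}$, and we call $a$ and $a^\dagger$ \emph{effective}.

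\begin{defin}[Principal projective module]
  A finitely generated graded projective $R(n)$-module $P$ is \emph{principal} if $P \circ R(1)$ and $R(1) \circ P$ are equivalent.
\end{defin}

\begin{theo} \label{theo:categorification}
  Let $K = \bigoplus_n K_0(R^{\Lambda_0}(n))$ and $G = \bigoplus_n G_0(R^{\Lambda_0}(n))$.
  \begin{enumerate}
    \item \label{item:K} The Grothendieck ring of equivalence classes of principal projective modules is $H^+$, and the cyclotomic quotient maps it isomorphically onto $K$.  Thus $K \cong H^+$ and $G \cong \hat H^-$ are dual Hopf algebras over $\Z$.
    \item \label{item:functors} The groups $H^+$ and $H^-$ have homogeneous bases $B^+$ and $B^-$ consisting of effective elements.  Suppose $\Lambda$ has level $\ell \ge 1$.  For $x \in B^-$ and $a \in B^+$, write the relation~\eqref{eq:double} of $\fh_\ell$ as $xa = \sum_{b \in B^+,\, y \in B^-} n_{by} \, by$, with $n_{by} \in \Z$.  Then
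    \[
      \bE_x \bF_a \oplus \bigoplus_{n_{by}<0} (\bF_b \bE_y)^{\oplus |n_{by}|} \cong \bigoplus_{n_{by}>0} (\bF_b \bE_y)^{\oplus n_{by}}
    \]
    as functors on modules over the $R^\Lambda(n)$.  The multiplication tables of $H^+$ and $H^-$ lift in the same way.
  \end{enumerate}
\end{theo}

\begin{proof}
  By Lemma~\ref{lem:centralizer}, a projective module is principal exactly when its class lies in $H^+$.  Up to shift, every indecomposable projective module is a summand of $R(n)$.  So, for any $a \in H^+_n$, the element $a + kF^n$ is effective for $k \gg 0$.  Hence the effective elements generate $H^+$, and \eqref{item:K} follows from Theorem~\ref{theo:main}\eqref{item:iso}.

  Divide $F^n$ by the largest integer possible in $H^+_n$, extend the result to a basis, and add large multiples of it to the other basis vectors.  This produces $B^+$.  The same argument produces $B^-$, since $(E^\dagger)^n$ is obtained from $F^n$ by multiplying each weight component by a positive integer.  At each weight, the two sides of each claimed isomorphism come from $1$-morphisms whose classes agree at $q = 1$.  By the Krull--Schmidt property, these $1$-morphisms have the same indecomposable summands up to grading shift.  They therefore induce isomorphic functors on ungraded modules.
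\end{proof}

\begin{rem} \label{rem:positivity}
  Dual to the inclusion $K \cong H^+ \subseteq U^<_\Z$ is a homomorphism of Hopf algebras $(U^<_\Z)^* \to G$ that is left inverse to inflation from the cyclotomic quotients.  It is the analogue, in every type ADE, of restriction from affine Hecke algebras to finite Hecke algebras.  Theorem~\ref{theo:categorification} shows that it sends the class of each simple module to an \emph{integer} combination of classes of simple modules.  In types $D$ and $E$, we do not know whether these integers are nonnegative.  Equivalently, we do not know whether every projective $R^{\Lambda_0}(n)$-module lifts to a principal projective module without the addition of a free summand.
\end{rem}

\end{document}
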